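# The long neck principle for maps that are not constant on the neck

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long neck theorems of Cecchini, Cecchini–Zeidler and Shi concern area-nonincreasing maps to $S^n$ that are locally constant on the neck. We prove that it suffices for the neck to be mapped into a hemisphere. This holds in every dimension $n\ge3$, under the same bound $\mathrm{scal}\ge n(n-1)$ and with no Lipschitz bound on the map. Both the hemisphere and our length bound are asymptotically optimal as $n\to\infty$. We also prove a scalar–mean curvature theorem containing Shi's main theorem, and answer the optimality question left open in that paper.

## 1. Results

Throughout, $M$ is a compact connected Riemannian spin $n$-manifold with $\partial M\neq\emptyset$. The mean curvature $H$ is normalized to be $1$ for the Euclidean unit ball. For a smooth map $f:M\to S^n$, let $\mu_1\ge\dots\ge\mu_n$ be the singular values of $df$. The map is *area-nonincreasing* if $\mu_1\mu_2\le1$. Put
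$$q=\mathrm{scal}-2\sum_{i<j}\mu_i\mu_j .$$
Thus $q\geq0$ wherever $f$ is area-nonincreasing and $\mathrm{scal}\ge n(n-1)$.

Let $B_\rho\subset S^n$ be the open ball of radius $\rho$ about a fixed point $o$. When $f(\partial M)$ lies in the union of a specified ball and a finite set, $\deg f$ is the signed number of preimages of a regular value outside that union.

### Previously known results

Gromov [G] posed the long neck problem, and Cecchini [C] gave the first solution for spin manifolds. The sharp form is due to Cecchini–Zeidler [CZ, Theorem 1.4] for even $n$ (stated for $\sigma=1$), and to Shi [S, Theorem 1.5] for odd $n$.

**Theorem 0.** *Let $f$ be area-nonincreasing and locally constant near $\partial M$. Let $\sigma>0$ and $0<l<\pi/(n\sigma)$. Assume $\mathrm{scal}\ge n(n-1)$ on $\operatorname{supp}df$, $\mathrm{scal}\ge\sigma^2n(n-1)$ on $M$, and $H\ge-\sigma\tan(n\sigma l/2)$. If $\operatorname{dist}(\operatorname{supp}df,\partial M)\ge l$, then $\deg f=0$.*

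Liu's extensions [Li] also assume local constancy, as do the noncompact Llarull theorems of Zhang and Li–Su–Wang–Zhang (see [S]). The related comparison theorems I know that avoid this assumption require control of lengths, either on the boundary [Lo] or in the interior [BBHW, CZ, X]. This account is from memory, as I could not search the literature. To my knowledge the following results are new.

### New results

**Theorem A.** *Let $n\ge3$ and $0<\rho\le\pi/2$. Suppose that $\mathrm{scal}\ge n(n-1)$, that $f$ is area-nonincreasing, and that $f(\partial M)\subset B_\rho$. If*
$$\operatorname{dist}\big(f^{-1}(S^n\setminus B_\rho),\,\partial M\big)\ \ge\ \rho+\frac{10}{\sqrt{n+n(n-1)\cos\rho}},$$
*then $\deg f=0$.*

Here $df$ may have full rank everywhere, so the neck in the sense of Theorem 0 may be empty. One cannot reduce to Theorem 0 by collapsing $B_\rho$, because an area-nonincreasing self-map of $S^n$ of nonzero degree is an isometry [Ll].

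For a nonempty compact set $K\subset M\setminus\partial M$, a *neck* is a component $N$ of $M\setminus K$ that meets $\partial M$. Its length is $d_N=\operatorname{dist}(K,N\cap\partial M)$.

**Theorem B.** *Let $n\ge2$, $0<\rho<\pi/2$ and $\zeta=\tan(\rho/2)$. Let $Z$ be the union of $\overline B_\rho$ and a finite set. Suppose that $q\ge0$ on $M$ and that $f$ maps every neck into $Z$. Suppose that each neck $N$ satisfies (a) or (b), with constants $\sigma>0$ and $0<l<\pi/(n\sigma)$ that may depend on $N$.*

**(a)** *We have $q\ge\sigma^2n(n-1)$ on $N$, $\ d_N\ge l$, and $H\ge-\sigma\tan(n\sigma l/2)$ on $N\cap\partial M$.*

**(b)** *We have $n\ge4$ and $f(N)\subset\overline B_\rho$. On $N$, the map $f$ is area-nonincreasing and $\mathrm{scal}\ge n(n-1)$. For some $\alpha\in(0,\frac14]$,*
$$(n-2+20\alpha)\zeta^2\le n-1,\qquad \sigma^2=\frac{2\alpha}{n}\big(n-(n-2+20\alpha)\zeta^2\big).\tag{1}$$
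*Finally, $d_N\ge\rho+l$, and $H>2\alpha\zeta-\sigma\tan(n\sigma l/2)$ on $N\cap\partial M$.*

*Then $\deg f=0$.*

Theorem 0 is the special case $K=\operatorname{supp}df$. In that case there are finitely many necks, each is mapped to a point, and each satisfies (a).

For $0<\rho<\pi$, let $L_n(\rho)$ be the supremum of $\operatorname{dist}(f^{-1}(S^n\setminus B_\rho),\partial M)$ over all $(M,f)$ with $\mathrm{scal}\ge n(n-1)$, $f$ area-nonincreasing, $f(\partial M)\subset B_\rho$ and $\deg f\ne0$.

**Proposition C.** *Let $n\ge3$.*

1. *The distance $l$ in Theorem 0 is optimal for every $\sigma>0$.*
2. *$L_n(\rho)\ge\max\{\rho,\pi/n\}$.*
3. *$L_n(\rho)=\infty$ if $\rho>\frac\pi2+\arcsin\sqrt{2/n}$.*

Part 1 settles the case $0<\sigma<1$ left open in [S, Remark 1.7]. Parts 2 and 3, together with Theorem A, give
$$\lim_{n\to\infty}L_n(\rho)=\begin{cases}\rho,&\rho\le\pi/2,\\ \infty,&\rho>\pi/2.\end{cases}$$
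I do not determine $L_n(\rho)$ exactly for fixed $n$, and the constant $10$ is not optimal.

Theorem A also localizes Llarull's rigidity theorem.

**Corollary D.** *Let $X$ be a connected spin $n$-manifold without boundary, possibly incomplete, with $n\geq 3$ and $\mathrm{scal}\ge n(n-1)$. Let $f:X\to S^n$ be area-nonincreasing, and let $K$ be the preimage of a closed hemisphere. Suppose that $\{\operatorname{dist}(K,\cdot)\le\frac\pi2+\frac{10}{\sqrt n}\}$ is compact and that $f$ has nonzero degree over the hemisphere. Then $f$ is an isometry onto $S^n$.*

### Method

We use the Callias operators of [CZ]. In earlier proofs the twisting bundle is flat on the neck, so the scalar curvature there absorbs the derivative of the potential. In case (b), the twisting curvature can cancel all of the scalar curvature.

The main new ingredient is a divergence estimate that restores positivity (Section 3). It uses only pullbacks of forms of degree at least two, which the area bound controls. It involves a four-form, so dimension three needs a separate argument (Section 5).

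## 2. A Callias operator with nonzero kernel

Clifford multiplication is skew-adjoint, with $c(\xi)^2=-|\xi|^2$. It extends to forms by $c(e^{i_1}\wedge\dots\wedge e^{i_k})=c_{i_1}\cdots c_{i_k}$ for distinct indices in an orthonormal frame. For a decomposable form $\eta$ we have $\|c(\eta)\|=|\eta|$. We write $\bar c$ for Clifford multiplication on $S^n$, and $r=\operatorname{dist}(o,\cdot)$.

### Folding the sphere

The next lemma combines the folding idea of Xie [X] with the use of paths in [CZ, Lemma 5.1].

**Lemma 1.** *For $Z$ as in Theorem B, there is a smooth area-nonincreasing map $\Phi:S^n\to S^n$ of degree zero that fixes $Z$ pointwise.*

*Proof.* Since $\rho<\pi-\rho$, there is a smooth function $R\ge0$ on $[0,\pi]$ with $R(r)=r$ on $[0,\rho]$, $|R'|<1$ on $(\rho,\pi]$, and $R=0$ near $\pi$. For $\rho<r<\pi$ we have $R(r)<\min(r,\pi-r)$. Hence the map $\Phi_0(r,\vartheta)=(R(r),\vartheta)$, in polar coordinates, fixes $\overline B_\rho$, has $\|d\Phi_0\|<1$ elsewhere, and takes values in a hemisphere.

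Around the finitely many points $p\in Z\setminus\overline B_\rho$, choose small disjoint closed balls missing $\overline B_\rho$. On them $\|d\Phi_0\|\le(1+\epsilon)^{-1}$ for some $\epsilon>0$. In each ball, precompose with a smooth radial $(1+\epsilon)$-Lipschitz self-map that is the identity near the boundary and constant near $p$. The resulting map is $1$-Lipschitz and is constant on a neighbourhood of each $p$.

On that neighbourhood replace it by $\gamma\circ\chi$, where $\gamma:[0,1]\to S^n$ is a smooth path from the constant value to $p$, and $\chi$ is a bump function with $\chi(p)=1$. The new map has rank at most one there. Its image lies in the union of a hemisphere and finitely many curves, so its degree is zero. ∎

### The model bundles

For even $n$, let $E_0$ be the positive spinor bundle of $S^n$, and put $t=0$. For odd $n$ and $|t|\le\frac12$, let $E_t$ be the spinor bundle with connection $\nabla^t_X=\nabla_X+t\bar c(X)$; compare [LSW]. In both cases the curvature is
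$$R^t(X,Y)=(t^2-\tfrac14)[\bar c(X),\bar c(Y)].\tag{2}$$
Let $\mathrm{vol}$ be the invariant $n$-form on $S^n$ with integral one. Rotation-invariant forms on $S^n$ occur only in degrees $0$ and $n$.

For even $n$, put $\mathbb E=E_0$. This bundle represents the Bott generator, so its Chern character form is $\operatorname{rank}\mathbb E\pm\mathrm{vol}$.

For odd $n$, the bundles $E_{\pm1/2}$ are flat, and hence isomorphic as Hermitian bundles with connection. Let $t(\lambda)$ go from $-\frac12$ to $\frac12$ on $[0,1]$ and be constant near the ends. Gluing the ends gives a bundle $\mathbb E$ over $S^n\times S^1$. Its curvature is $dt\wedge\omega+(t^2-\frac14)\omega^2$, where $\omega$ is the one-form $X\mapsto\bar c(X)$. By invariance, $\operatorname{tr}\omega^j=0$ for $0<j<n$. Also $\operatorname{tr}\omega^n\ne0$, because $\bar c_1\cdots\bar c_n$ is a nonzero scalar. Therefore
$$\operatorname{ch}\mathbb E=\operatorname{rank}\mathbb E+C_n(\tfrac14-t^2)^{(n-1)/2}\,\mathrm{vol}\wedge dt,\qquad C_n\ne0.\tag{3}$$
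In both parities, $\kappa_n:=\int\operatorname{ch}\mathbb E\neq0$.

### Results quoted from Cecchini–Zeidler

Let $S$ be a Dirac bundle over a compact manifold $X$ of dimension $d\ge2$, with $D^2=\nabla^*\nabla+\mathcal R$. Outside a compact set $K$ in the interior, let $\theta$ be a parallel self-adjoint involution that anticommutes with Clifford multiplication. Assume it extends smoothly, as an endomorphism, to a neighbourhood of $\overline{X\setminus K}$.

For a Lipschitz function $\psi$ vanishing on $K$, consider $\mathcal B=D+\psi\theta$ on $H^1$ sections with $c(\nu)\theta u=u$ on $\partial X$. Here $\nu$ is the inward normal. Put $P_iu=\nabla_iu+\frac1dc_iDu$.

**(F1)** [CZ, Section 3 and Theorem 4.3; see also S, Section 3]. The operator $\mathcal B$ is self-adjoint with compact resolvent, and
$$\|\mathcal Bu\|^2\ge\frac d{d-1}\int_X\big(|Pu|^2+\langle\mathcal Ru,u\rangle\big)+\int_X(\psi^2-|d\psi|)|u|^2+\int_{\partial X}\Big(\frac d2H+\psi\Big)|u|^2 .$$

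**(F2)** [CZ, Corollary 3.9, with the Atiyah–Singer theorem]. Let $X$ be spin and even-dimensional, with spinor bundle $\mathsf S$ and grading operator $\varepsilon$. Let $E,E'$ be Hermitian bundles with connection, identified outside $K$ by a parallel unitary isomorphism with the extension property above. Take
$$S=\mathsf S\otimes(E\oplus E'),\qquad\theta=\varepsilon\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{4}$$
Then the graded index of $\mathcal B$ is $\int_X\hat A(X)(\operatorname{ch}E-\operatorname{ch}E')$.

For odd $n$ we also use (4) on $M$, with $\mathsf S$ the restriction to $M$ of the spinor bundle of $M\times S^1$.

**Lemma 2.** *Suppose $K\subset M\setminus\partial M$ is compact, $f(M\setminus K)\subset Z$, and $\deg f\ne0$. Let $\psi$ be Lipschitz and zero on $K$. Then for some $t$, the operator $\mathcal B$ on $M$ defined by $E=f^*E_t$ and $E'=(\Phi\circ f)^*E_t$ has nonzero kernel.*

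*Proof.* Let $X=M$ for even $n$ and $X=M\times S^1$ for odd $n$. Pull $\mathbb E$ back to $X$ using $f$ and $\Phi\circ f$. These maps agree outside $K$, which identifies the two bundles there. Parallel transport along short geodesics of $S^n$ gives the required extension.

By (F2) and the form of $\operatorname{ch}\mathbb E$, the index on $X$ is
$$\kappa_n\int_Mf^*(\mathrm{vol}-\Phi^*\mathrm{vol})=\kappa_n\deg f\ne0 .$$
The equality holds because $\mathrm{vol}-\Phi^*\mathrm{vol}$ has integral one and vanishes on $\overline B_\rho$. This proves the even case.

For odd $n$, give $X$ the metric $g+\epsilon^{-2}d\lambda^2$. Then $\mathcal B_X=\mathcal B_\lambda+\epsilon c_0\nabla_\lambda$, where $\mathcal B_\lambda$ is the operator on the slice $M\times\{\lambda\}$ and $c_0$ is multiplication by the unit circle direction. The endomorphism $c_0$ anticommutes with $\mathcal B_\lambda$, and both $c_0$ and $\nabla_\lambda$ preserve the boundary condition. The commutator $[\nabla_\lambda,\mathcal B_\lambda]$ is a bounded curvature term independent of $\epsilon$. Integration by parts gives
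$$\|\mathcal B_Xu\|_{L^2(X)}^2\ge\|\mathcal B_\lambda u\|_{L^2(X)}^2-C\epsilon\|u\|_{L^2(X)}^2.\tag{5}$$
If every $\mathcal B_\lambda$ were injective, they would be uniformly bounded below, by compactness of $S^1$. Then $\mathcal B_X$ would be injective for small $\epsilon$, contradicting its nonzero index. ∎

### The curvature term

Choose orthonormal bases with $df(e_i)=\mu_i\bar e_i$, and put $x_i=\mu_i\,c_i\otimes\bar c_i$. These operators are self-adjoint, commute with each other, and satisfy $x_i^2=\mu_i^2$. For even $n$ they act on the tensor product with the full spinor bundle of $S^n$, and their even products preserve $\mathsf S\otimes E$.

Set
$$\tau=4t^2\in[0,1],\qquad\Lambda=\frac{n(n-1)}4,\qquad\mathcal E=\binom n2^{-1}\sum_{i<j}x_ix_j .$$
By (2) and the Lichnerowicz formula, on $\mathsf S\otimes E$ we have
$$\mathcal R=\tfrac14\mathrm{scal}-(1-\tau)\Lambda\,\mathcal E.\tag{6}$$
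The sum $\sum_{i<j}\mu_i\mu_j$ is the trace norm of $\wedge^2df$, so it does not increase when $f$ is replaced by $\Phi\circ f$. Hence on all of $S$,
$$\mathcal R\ge q/4.\tag{7}$$

## 3. The divergence estimate

Let $N$ be a neck of type (b), and put $s=\operatorname{dist}(K,\cdot)$. On $N$ we have $E=E'$, so (6) holds on all of $S$. Endomorphisms of $E$ act diagonally on $S$ and commute with $\theta$.

**Proposition 3.** *Let $u\in H^1$ satisfy $Du=-\psi\theta u$. There is a $W^{1,1}$ vector field $Y$ on $M$, vanishing outside $N$, such that $|Y|\le(n-1)\alpha\zeta|u|^2$ and, almost everywhere on $N$,*
$$\tfrac{18}{19}|Pu|^2+\langle\mathcal Ru,u\rangle+(1-\tau)\operatorname{div}Y\ \ge\ \Lambda\sigma^2\,\mathbf 1_{\{s>\rho\}}|u|^2.\tag{8}$$

*Proof.*

**Step 1: an algebraic inequality.** Since $\mu_1\mu_2\le1$, we have $\mu_j\le1$ for $j\ge2$. Thus $\|\wedge^kdf\|\le1$ for every $k\ge2$.

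For any orthonormal basis $\bar e_a$ of $T_{f(x)}S^n$, put $\eta^a=f^*\bar e^a$. We use multi-index notation for wedge and Clifford products. For $|I|=4$ define
$$Q_I=c(\eta^I)\otimes\bar c_I .$$
Each $Q_I$ is self-adjoint with norm at most one. The sum $\sum_IQ_I$ is independent of the basis, so it equals $\sum_{i<j<k<p}x_ix_jx_kx_p$.

For distinct indices, $(1-x_ix_j)(1-x_kx_p)\ge0$. Equivalently,
$$1-x_ix_jx_kx_p\le(1-x_ix_j)+(1-x_kx_p).$$
Averaging over the indices gives
$$0\le\sum_{|I|=4}(1-Q_I)\le2\binom n4(1-\mathcal E).\tag{9}$$

**Step 2: the vector field.** Put $A=(n-1)\alpha$ and $m=\binom{n-1}3$. On $N$ define
$$z=\tan\frac{r\circ f}2,\qquad z_0=\tan\frac{(\rho-s)_+}2,\qquad w=(z-z_0)_+,\qquad\phi=Aw,\qquad V=\phi\,\partial_r .$$
Note that $0\le w\le z\le\zeta<1$.

The field $\tan(r/2)\partial_r$ is smooth on $\overline B_\rho$, and $(v,b)\mapsto(|v|-b)_+\,v/|v|$ is Lipschitz for $b\ge0$. So $V$ is a Lipschitz section of $f^*TS^n$. It tends to zero as $s\to0$, because then $z_0\to\zeta$. Extend it by zero to $M$.

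Define an $\operatorname{End}(E)$-valued three-form $\beta$ and a vector field $Y$ by
$$\beta=\frac1m\sum_{|J|=3}\eta^J\otimes\bar c(V\wedge\bar e_J),\qquad \xi(Y)=\langle c(\xi\wedge\beta)u,u\rangle\quad(\xi\in T^*M).$$
These definitions do not depend on the basis. Clifford multiplication by a real three-form or four-form is self-adjoint. Hence $c(\beta)$ and $c(\xi\wedge\beta)$ are self-adjoint, and
$$\operatorname{div}Y=\langle c(d^{\nabla^t}\beta)u,u\rangle+2\operatorname{Re}\sum_i\langle c(e^i\wedge\beta)u,\nabla_iu\rangle.\tag{10}$$

Choose $\bar e_1=\partial_r$; where $f=o$, choose any basis. Then
$$\beta=\frac\phi m\sum_{J\not\ni1}\eta^J\otimes\bar c_1\bar c_J.\tag{11}$$
This sum has $m$ terms, so $|Y|\le\phi|u|^2\le A\zeta|u|^2$.

The set $\{s=\rho\}$ has measure zero, since $|ds|=1$ almost everywhere on $N$. Almost everywhere on $\{s<\rho,\ w=0\}$ we have $\operatorname{div}Y=0$, and there (8) follows from $\mathcal R\ge0$. It remains to treat the open sets $\{s>\rho\}$ and $\{s<\rho,\ w>0\}$.

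**Step 3: the first term of (10).** Using $\cot r=(1-z^2)/(2z)$, on these sets we find
$$\nabla V=k_0\,ds\otimes\bar e_1+\sum_{a=1}^nk_a\,\eta^a\otimes\bar e_a,$$
where
$$k_0=\frac A2(1+z_0^2)\mathbf 1_{\{s<\rho\}},\qquad k_1=\frac A2(1+z^2),\qquad k_a=\frac{Aw}{2z}(1-z^2)\quad(a\ge2).$$
For $s>\rho$ we read $w/z=1$, also when $z=0$. For every four-element set $I\subset\{1,\dots,n\}$,
$$k_I:=\sum_{a\in I}k_a\le\frac A2\big(1+z^2+3(1-z^2)\big)\le2A .$$

The vector-valued form $\sum_J\bar e^J\otimes\bar e_J$ is parallel on $S^n$, so its pullback is covariantly closed. Thus only $V$ is differentiated in $d^{\nabla^0}\beta$.

For odd $n$, passing to $\nabla^t$ adds $t\sum_a\eta^a\wedge[\bar c_a,\beta]$. In (11), an index $a\in J$ contributes nothing because $\eta^a\wedge\eta^J=0$. An index $a\notin J\cup\{1\}$ contributes nothing because the commutator vanishes. Finally, $[\bar c_1,\bar c_1\bar c_J]=-2\bar c_J$. Therefore
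$$c(d^{\nabla^t}\beta)=\frac1m\sum_{|I|=4}k_IQ_I+\frac{k_0}m\sum_{J\not\ni1}c(ds\wedge\eta^J)\otimes\bar c_1\bar c_J-\frac{2t\phi}m\sum_{J\not\ni1}c(\eta^1\wedge\eta^J)\otimes\bar c_J .$$
The last two terms have norms at most $k_0$ and $\sqrt\tau\,\phi$.

For the first term, use $1-Q_I\ge0$, inequality (9), and $\binom n4/m=n/4$:
$$\frac1m\sum_Ik_IQ_I=\sum_{a=1}^nk_a-\frac1m\sum_Ik_I(1-Q_I)\ \ge\ \sum_{a=1}^nk_a-nA(1-\mathcal E).$$
Since $\alpha\le\frac14$, we have $nA\le\Lambda$. With $G=\sum_{a=1}^nk_a-k_0$, we obtain
$$c(d^{\nabla^t}\beta)\ge G-\sqrt\tau\,\phi-\Lambda(1-\mathcal E).\tag{12}$$

**Step 4: the second term of (10).** Write $\nabla_iu=P_iu-\frac1nc_iDu$. We have $\sum_ic_i\,c(e^i\wedge\beta)=-(n-3)c(\beta)$. So the part involving $Du$ is a real multiple of
$$\operatorname{Re}\langle c(\beta)u,Du\rangle=-\psi\operatorname{Re}\langle c(\beta)u,\theta u\rangle .$$
This vanishes, because $c(\beta)$ and $\theta$ are self-adjoint and anticommute.

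Next, $c(e^i\wedge\beta)=c_ic(\beta)+c(\iota_{e_i}\beta)$ and $\sum_ic_iP_iu=0$. The second term of (10) therefore equals
$$2\operatorname{Re}\sum_i\langle c(\iota_{e_i}\beta)u,P_iu\rangle .$$

Apply the singular value decomposition to $df$ followed by the projection onto $\bar e_1^\perp$. This lets us choose the bases so that $\eta^a$ is a multiple of $e^a$ for all $a\ge2$. Then $\iota_{e_1}\beta=0$. For $i\ge2$, at most $\binom{n-2}2$ terms of (11) survive contraction with $e_i$, so
$$\|c(\iota_{e_i}\beta)\|\le\frac\phi m\binom{n-2}2=\frac{3\phi}{n-1}.$$
By the Cauchy–Schwarz inequality, the second term of (10) is at least
$$-\frac{6\phi}{\sqrt{n-1}}|u||Pu|\ \ge\ -\frac{18}{19}|Pu|^2-\frac{19}{2(n-1)}\phi^2|u|^2.\tag{13}$$

**Step 5: conclusion.** By (6) and $\mathrm{scal}\ge n(n-1)$,
$$\mathcal R\ge\tau\Lambda+(1-\tau)\Lambda(1-\mathcal E).$$
Since $n\ge4$,
$$\sqrt\tau\,\phi\le\frac{\tau\Lambda}2+\frac{\phi^2}{2\Lambda}\le\frac{\tau\Lambda}2+\frac{\phi^2}{2(n-1)}.$$
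Combining these with (10), (12) and (13), the left side of (8) is at least
$$\Big(\frac{\tau\Lambda}2+(1-\tau)G'\Big)|u|^2,\qquad G'=G-\frac{10\phi^2}{n-1}=G-10\alpha Aw^2 .$$

On $\{s<\rho,\ w>0\}$ we have $z^2-z_0^2\ge wz$ and $w^2\le wz$. By the inequality in (1),
$$\begin{aligned}G'&=\frac A2(z^2-z_0^2)+(n-1)\frac{Aw}{2z}(1-z^2)-10\alpha Aw^2\\&\ge\frac{Aw}{2z}\big(n-1-(n-2+20\alpha)z^2\big)\ \ge\ 0 .\end{aligned}$$

On $\{s>\rho\}$ we have $w=z$ and $k_0=0$. By the definition of $\sigma$ in (1),
$$G'=\frac A2\big(n-(n-2+20\alpha)z^2\big)\ge\Lambda\sigma^2 .$$
Also $\sigma^2\le2\alpha\le\frac12$, so $\tau\Lambda/2\ge\tau\Lambda\sigma^2$. This proves (8) on both sets. ∎

## 4. Proof of Theorem B, and of Theorem A for $n\ge4$

*Proof of Theorem B.* Suppose $\deg f\ne0$. Add to $K$ all components of $M\setminus K$ that are not necks. This does not change $s=\operatorname{dist}(K,\cdot)$ on the necks, and now $f(M\setminus K)\subset Z$.

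Define a Lipschitz function $h$ by $h=0$ on $K$ and
$$h=\begin{cases}\sigma\tan\big(\frac{n\sigma}2\min\{s,l\}\big)&\text{on necks of type (a)},\\[2pt] \sigma\tan\big(\frac{n\sigma}2\min\{(s-\rho)_+,l\}\big)&\text{on necks of type (b)}.\end{cases}$$
Almost everywhere, $h^2-\frac2n|dh|$ is zero on $K$, at least $-\sigma^2$ in case (a), and at least $-\sigma^2\mathbf 1_{\{s>\rho\}}$ in case (b). On $N\cap\partial M$ we have $h=\sigma\tan(n\sigma l/2)$.

Lemma 2, with $\psi=nh/2$, gives $u\ne0$ with $\mathcal Bu=0$. By (F1),
$$0\ge\int_M\Big(|Pu|^2+\langle\mathcal Ru,u\rangle+\Lambda\big(h^2-\tfrac2n|dh|\big)|u|^2\Big)+\frac{n-1}2\int_{\partial M}(H+h)|u|^2 .$$
Use (7) on $K$ and on necks of type (a). Use Proposition 3 and the divergence theorem on necks of type (b). This yields
$$0\ge\frac1{19}\int_M|Pu|^2+\frac14\int_Kq|u|^2+\frac{n-1}2\int_{\partial M}b\,|u|^2,\tag{14}$$
where $b=H+h\ge0$ in case (a), and $b=H+h-2\alpha\zeta>0$ in case (b). All three terms are nonnegative, so all three vanish.

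From $Pu=0$ and $Du=-\psi\theta u$ we get $|\nabla u|\le C|u|$. Hence the functions $\log(|u|^2+\epsilon)$ are Lipschitz, uniformly in $\epsilon>0$. Since $M$ is connected and $u\ne0$, it follows that $|u|$ has a positive lower bound.

If some neck has type (b), the boundary term in (14) is then positive, a contradiction.

Otherwise all necks have type (a), so $q>0$ on $\overline{M\setminus K}$. The interior of $K$ contains the nonempty open set $f^{-1}(S^n\setminus Z)$. By connectedness it has a frontier point, and this point lies in $\overline{M\setminus K}$. Thus $q>0$ on a nonempty open subset of $K$. The second term in (14) is positive, again a contradiction. ∎

*Proof of Theorem A for $n\ge4$.* For $\rho'<\rho$, put $K'=f^{-1}(S^n\setminus B_{\rho'})$ and $\zeta=\tan(\rho'/2)$. We may assume $K'\neq\emptyset$. The value $\alpha=1/20$ satisfies the inequality in (1). Since $1-\zeta^2\ge\cos\rho'\ge\cos\rho$, the corresponding $\sigma$ satisfies
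$$\frac\pi{n\sigma}=\frac{\pi\sqrt{10}}{\sqrt{n+n(n-1)(1-\zeta^2)}}\le\frac{\pi\sqrt{10}}{\sqrt{n+n(n-1)\cos\rho}} .$$
As $\rho'\uparrow\rho$, the compact sets $K'$ decrease to $f^{-1}(S^n\setminus B_\rho)$. Since $\pi\sqrt{10}<10$, for $\rho'$ close to $\rho$ we have
$$\operatorname{dist}(K',\partial M)>\rho'+\frac{\pi}{n\sigma}.$$
The mean curvature is bounded, so the condition on $H$ in (b) holds for $l$ close enough to $\pi/(n\sigma)$. Theorem B gives $\deg f=0$. ∎

## 5. Proof of Theorem A for $n=3$

Put $K=f^{-1}(S^3\setminus B_\rho)$, which we may assume nonempty. We show that $\deg f=0$ whenever
$$\operatorname{dist}(K,\partial M)>d_0:=\frac\pi{\sqrt3}+\frac\pi{\sqrt6}.$$
This suffices, because $d_0<3.1<10/\sqrt{3+6\cos\rho}$.

We cut $M$ along one of Gromov's $\mu$-bubbles and impose Atiyah–Patodi–Singer (APS) boundary conditions. The use of a boundary spectral gap to offset mean curvature goes back to Herzlich [H].

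**Step 1: the cut.** We use the following existence theorem ([G]; [Z, Proposition 2.1]). Let $X$ be a compact oriented three-manifold whose boundary is divided into two nonempty unions of components $\partial_\mp X$. Let $h$ be smooth in the interior, with $h\to\pm\infty$ at $\partial_\mp X$. Then there is a region containing a neighbourhood of $\partial_-X$ and avoiding $\partial_+X$ whose interior boundary $\Sigma$ is a smooth closed surface. Its outward principal curvatures have sum $h$, and
$$\int_\Sigma|dv|^2\ge\int_\Sigma\big(|\mathrm{II}|^2+\mathrm{Ric}(\mathbf n,\mathbf n)+\partial_{\mathbf n}h\big)v^2\quad\text{for all }v,$$
where $\mathbf n$ is the outward normal.

Let $\kappa_\Sigma$ be the Gauss curvature. When $\mathrm{scal}\ge6$, the Gauss equation and $|\mathrm{II}|^2\ge h^2/2$ give
$$\int_\Sigma\big(|dv|^2+\kappa_\Sigma v^2\big)\ge\int_\Sigma\big(3+\tfrac34h^2-|dh|\big)v^2 .$$

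Put $y_-=\max(-y,0)$ and $\Gamma(y)=2+\frac34y^2-\frac38y_-^2$. Then $\int_{\mathbb R}dy/\Gamma=d_0$. Choose $\delta>0$ and a smooth positive function $\Gamma_1\le\Gamma-\delta$ with
$$d_1:=\int_{\mathbb R}\frac{dy}{\Gamma_1}<\operatorname{dist}(K,\partial M).$$
By smoothing, rescaling and shifting the distance from $K$, choose a smooth function $s$ with $|ds|\le1$, with $s<0$ on $K$ and $s>d_1$ on $\partial M$, and with $0,d_1$ regular values. Let $h=y(s)$, where $y'=-\Gamma_1(y)$ and $y$ decreases from $+\infty$ to $-\infty$ on $(0,d_1)$.

Apply the existence theorem to the components of $s^{-1}[0,d_1]$ that meet both end levels. Add to the resulting regions the set $\{s\le0\}$ and the components that meet only the level $0$. We obtain a smooth compact domain $\Omega$, with $K$ in its interior, whose boundary $\Sigma$ satisfies
$$\int_\Sigma\big(|dv|^2+(\kappa_\Sigma-1)v^2\big)\ge\int_\Sigma\big(\delta+\tfrac38h_-^2\big)v^2.\tag{15}$$
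Since $M$ is connected, every component of $\Omega$ has nonempty boundary.

**Step 2: the boundary operator.** Give $\Omega\times S^1$ the metric $g+\epsilon^{-2}d\lambda^2$. For a smooth map $F:\Omega\to S^3$, let $D_F$ be the Dirac operator twisted by $(F\times\mathrm{id})^*\mathbb E$. Let $\mathcal A_F$ be its canonical boundary Dirac operator.

Suppose $F|_\Sigma$ is area-nonincreasing. Let $\mathcal A^\Sigma$ be the part of $\mathcal A_F$ along a slice $\Sigma\times\{\lambda\}$. By (2) and the Lichnerowicz formula, on each slice
$$\|\mathcal A^\Sigma u\|^2\ge\|\nabla^\Sigma u\|^2+\tfrac12\int_\Sigma(\kappa_\Sigma-1)|u|^2 .$$
Also $\|\mathcal A^\Sigma u\|^2\le2\|\nabla^\Sigma u\|^2$. Using Kato's inequality and (15), we get
$$\begin{aligned}\tfrac32\|\mathcal A^\Sigma u\|^2&\ge2\|\mathcal A^\Sigma u\|^2-\|\nabla^\Sigma u\|^2\\&\ge\|\nabla^\Sigma u\|^2+\int_\Sigma(\kappa_\Sigma-1)|u|^2\ \ge\ \int_\Sigma\big(\delta+\tfrac38h_-^2\big)|u|^2 .\end{aligned}$$
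As in (5), the circle direction causes a loss of at most $C\epsilon\|u\|^2$. So for small $\epsilon$ we have $\mathcal A_F^2\ge\frac14h_-^2+\frac\delta2$ as quadratic forms. Operator monotonicity of the square root (Löwner–Heinz) gives
$$|\mathcal A_F|\ge\big(\tfrac14h_-^2+\tfrac\delta2\big)^{1/2}\ge\tfrac12h_-+\delta',\tag{16}$$
with $\delta'>0$ independent of $\epsilon$. In particular $\mathcal A_F$ is invertible. The choice of $\epsilon$ can be made uniformly over a compact smooth family of such maps $F$.

Impose the APS condition that boundary values lie in the negative spectral subspace of $\mathcal A_F$. Write $\operatorname{ind}F$ for the graded index of the resulting self-adjoint operator. We use two standard facts [APS, Gr]:

- The index is constant in a smooth family whose boundary operators are invertible.
- The index equals $\int\hat A\operatorname{ch}$ plus terms that depend only on the data near the boundary.

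**Step 3: vanishing.** Suppose $F$ is area-nonincreasing on all of $\Omega$. Then the curvature term of $D_F^2$ is at least $-C\epsilon$. For $u$ in the APS kernel, the integrated Lichnerowicz formula and (16) give
$$\begin{aligned}0&\ge\int_{\Omega\times S^1}\big(|\nabla u|^2-C\epsilon|u|^2\big)+\int_{\Sigma\times S^1}\big(\langle|\mathcal A_F|u,u\rangle+\tfrac12h|u|^2\big)\\&\ge\int_{\Omega\times S^1}\big(|\nabla u|^2-C\epsilon|u|^2\big)+\delta'\int_{\Sigma\times S^1}|u|^2 .\end{aligned}$$
Every component of $\Omega$ has boundary, so there is $c>0$ with
$$\int_\Omega|dv|^2+\delta'\int_\Sigma v^2\ge c\int_\Omega v^2\quad\text{for all }v.$$
Applying this to $v=|u|$ on each slice shows that $u=0$ for small $\epsilon$. Hence $\operatorname{ind}f=\operatorname{ind}o=0$, where $o$ denotes the constant map.

**Step 4: the degree.** Choose $\rho'<\rho$ with $f(\Sigma)\subset B_{\rho'}$. Let $\chi:[0,\pi]\to[0,1]$ be smooth, equal to $1$ on $[0,\rho']$ and to $0$ on $[\rho,\pi]$. For $a\in[0,1]$, let $f_a$ be $f$ followed by
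$$(r,\vartheta)\mapsto\big((1-a\chi(r))r,\vartheta\big).$$
This last map is $1$-Lipschitz on $B_{\rho'}$, because $\rho'<\pi/2$. So every $f_a|_\Sigma$ is area-nonincreasing, and Step 2 gives $\operatorname{ind}f_1=\operatorname{ind}f=0$.

The map $f_1$ equals $o$ near $\Sigma$. It has the same degree as $f$, since nothing changes over $S^3\setminus\overline B_\rho$. The boundary terms in the index formulas for $f_1$ and $o$ cancel, so (3) gives
$$0=\operatorname{ind}f_1-\operatorname{ind}o=\kappa_3\deg f .$$
This completes the proof of Theorem A. ∎

*Proof of Corollary D.* If $X$ is noncompact, choose a compact connected smooth domain containing the given compact neighbourhood in its interior. Its boundary is nonempty, and it contradicts Theorem A with $\rho=\pi/2$. So $X$ is closed. Llarull's theorem [Ll] states that an area-nonincreasing map of nonzero degree from a closed connected spin $n$-manifold with $n\geq3$ and $\mathrm{scal}\ge n(n-1)$ to $S^n$ is an isometry. ∎

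## 6. Proof of Proposition C

**Part 1.** We modify the toric bands of [CZ, Proposition 5.2] in a thin slab. Fix $0<l'<l$. For small $\delta>0$, choose a smooth even function $k$ with $\sigma^2\le k\le\max(1,\sigma^2)$. Require that $k=\max(1,\sigma^2)$ on $[-\delta,\delta]$ and that $k=\sigma^2$ outside $[-2\delta,2\delta]$. Solve
$$y'=\tfrac n2(y^2+k),\qquad y(0)=0 .$$
As $\delta\to0$, the solution converges to $\sigma\tan(n\sigma x/2)$ uniformly on $[-l,l]$.

Put $\varphi(x)=\exp(-\int_0^xy)$, and consider
$$M=[-l'-\delta,\,l'+\delta]\times T^{n-1},\qquad g=dx^2+R^2\varphi^2g_{\rm flat}.$$
For small $\delta$ and every $R>0$,
$$\mathrm{scal}=2(n-1)y'-n(n-1)y^2=n(n-1)k,\qquad H=-y(l'+\delta)>-\sigma\tan(n\sigma l/2).$$
Fix a smooth map $f$ of degree one that equals $o$ outside a ball in $(-\delta,\delta)\times T^{n-1}$. Its area dilation is $O(1/R)$, so it is area-nonincreasing for large $R$. All curvature hypotheses of Theorem 0 hold, and $\operatorname{dist}(\operatorname{supp}df,\partial M)\ge l'$. So $l$ cannot be replaced by $l'$ in the distance hypothesis.

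**Part 2.** The examples above with $\sigma=1$ give $L_n(\rho)\ge\pi/n$. The inclusion $S^n\setminus B_\epsilon\to S^n$ gives $L_n(\rho)\ge\rho-\epsilon$ for every small $\epsilon>0$.

**Part 3.** Let $r_0=\frac\pi2-\arcsin\sqrt{2/n}$, so that $\sin^2r_0=(n-2)/n$. Choose a smooth concave function $a:[0,\infty)\to[0,r_0]$ with $a(x)=x$ near $0$ and $a=r_0$ for large $x$. Give the ball $\{x\le T\}\subset\mathbb R^n$ the metric $dx^2+\sin^2a(x)\,g_{S^{n-1}}$. Since $0\le a'\le1$ and $a''\le0$,
$$\mathrm{scal}\ge n(n-1)a'^2+\frac{(n-1)(n-2)}{\sin^2a}(1-a'^2)\ge n(n-1).$$
In polar coordinates about $-o$, define $f(x,\vartheta)=(a(x),\vartheta)$. This map is $1$-Lipschitz.

If $\rho>\pi-r_0$ and $T$ is large, then $f$ sends the boundary into $B_\rho$ and has degree $\pm1$. The set $f^{-1}(S^n\setminus B_\rho)$ does not depend on $T$, so its distance to the boundary tends to infinity with $T$. ∎

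## References

- [APS] M. Atiyah, V. Patodi, I. Singer, *Spectral asymmetry and Riemannian geometry I, III*, Math. Proc. Cambridge Philos. Soc. 77 (1975), 79 (1976).
- [BBHW] C. Bär, S. Brendle, B. Hanke, Y. Wang, *Scalar curvature rigidity of warped product metrics*, SIGMA 20 (2024).
- [C] S. Cecchini, *A long neck principle for Riemannian spin manifolds with positive scalar curvature*, Geom. Funct. Anal. 30 (2020).
- [CZ] S. Cecchini, R. Zeidler, *Scalar and mean curvature comparison via the Dirac operator*, Geom. Topol. 28 (2024).
- [G] M. Gromov, *Four lectures on scalar curvature*, in Perspectives in Scalar Curvature, World Scientific, 2023.
- [Gr] G. Grubb, *Heat operator trace expansions and index for general Atiyah–Patodi–Singer boundary problems*, Comm. Partial Differential Equations 17 (1992).
- [H] M. Herzlich, *A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds*, Comm. Math. Phys. 188 (1997).
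- [Li] D. Liu, *A note on the long neck principle and spectral width inequality of geodesic collar neighborhoods*, Proc. Amer. Math. Soc. (2024); *On the long neck principle and width estimates for initial data sets*, Math. Z. (2024).
- [Ll] M. Llarull, *Sharp estimates and the Dirac operator*, Math. Ann. 310 (1998).
- [Lo] J. Lott, *Index theory for scalar curvature on manifolds with boundary*, Proc. Amer. Math. Soc. 149 (2021).
- [LSW] Y. Li, G. Su, X. Wang, *Spectral flow, Llarull's rigidity theorem in odd dimensions and its generalization*, Sci. China Math. 67 (2024).
- [S] P. Shi, *The odd-dimensional long neck problem via spectral flow*, arXiv, October 2024.
- [X] Z. Xie, *A quantitative relative index theorem and Gromov's conjectures on positive scalar curvature*, J. Noncommut. Geom. 17 (2023).
- [Z] J. Zhu, *Width estimate and doubly warped product*, Trans. Amer. Math. Soc. 374 (2021).
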